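# A short proof of the explicit Noether–Lefschetz theorem for threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopez and Maclean gave explicit lower bounds for the codimension of the Noether–Lefschetz components of a linear system on an arbitrary smooth threefold. We give a short proof of a stronger, sharp statement. The tangent space to a component annihilates a cohomology class. Factoring a binary form shows that this annihilator, if its codimension is small, grows strictly when the class is multiplied by a suitable linear form. Iterating gives the bound.

## 1. Introduction

Let $Y$ be a smooth complex projective threefold with a very ample line bundle $H$. We use both additive and tensor notation for line bundles, and put $\mathcal F(j)=\mathcal F\otimes H^{j}$. A sheaf $\mathcal F$ is *regular* if $H^i(Y,\mathcal F(-i))=0$ for all $i>0$. It is *$(-d)$-regular* if $\mathcal F(-d)$ is regular.

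For a line bundle $L$, the *Noether–Lefschetz locus* $\mathrm{NL}(L)$ is the set of smooth $X\in|L|$ for which $\operatorname{Pic}Y\to\operatorname{Pic}X$ is not surjective. It is a countable union of subvarieties. We write $\operatorname{codim}\mathrm{NL}(L)\ge c$ if every component has codimension at least $c$ in $|L|$.

### Previous results

For surfaces of degree $d$ in $\mathbb P^3$, Green proved the bound $d-3$ in [G1] and simplified the proof in [G2]. Green [G3] and Voisin [V1] determined the case of equality. Results for other ambient varieties are due to Ein–Lazarsfeld [EL], Joshi [J] and, asymptotically, Otwinowska (see [LM, §1]). Bruzzo–Grassi [BG] and Lanza–Martino [LaM] later adapted Green's method to toric threefolds.

For arbitrary threefolds, the best explicit result I know is that of Lopez and Maclean, and I know of no proof other than theirs. To state it, define the following integers:

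- $t$ is the least integer such that $tH-K_Y$ is nef;
- $a$ is the least integer such that $K_Y+aH$ is very ample, and $\alpha$ is the least positive such integer;
- $b=a+t$ and $\beta=\alpha+t$.

Call $(Y,H)$ a *scroll* if $Y$ is a $\mathbb P^2$-bundle over a curve and $H$ restricts to $\mathcal O(1)$ on the fibres.

**Theorem LM** ([LM, Theorems 1 and 2]). *Assume $Y\ne\mathbb P^3$.*

*(1) Let $L$ be $(-d)$-regular, and suppose that $H^1(\Omega_Y^2\otimes L)=0$ or $d\ge 3t+13$. Then $\operatorname{codim}\mathrm{NL}(L)$ is at least:*

| | $\beta=1$ | $\beta\ge2$ and $d\ge\beta^2(\beta+5)/2$ |
|---|---|---|
| not a scroll | $d-6+\alpha$ | $d-5+\alpha-2\beta$ |
| scroll | $d-3$ | $d-2-2\beta$ |

*(2) Let $L=K_Y+dH+A$ with $A$ nef, and suppose that $H^1(\Omega_Y^2\otimes L)=0$ or $d\ge 2t+13$. Then $\operatorname{codim}\mathrm{NL}(L)$ is at least:*

| | $b=1$ | $b\ge2$ |
|---|---|---|
| not a scroll | $d-5$ | $d-5-b$, if $d\ge b(b^2+7b-6)/2$ |
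| scroll | $d-6$ | $d-6-b$, if $d\ge b(b-1)(b+8)/2$ |

### What is new

Assume from now on that $(Y,H)\neq(\mathbb P^3,\mathcal O(1))$.

**Theorem A.** *Let $m\ge3$ be an integer and $L$ a line bundle on $Y$ such that*

- *(a) $L-mH$ and $L-K_Y-3H$ are nef;*
- *(b) $L-(m-1)H$ is regular;*
- *(c) $H^1(Y,\Omega^2_Y\otimes L)=0$.*

*Then $\operatorname{codim}\mathrm{NL}(L)\ge m-2$.*

**Corollary B.**

1. *Let $L$ be $(-d)$-regular, and suppose that (c) holds or $d\ge3t+13$. Then $\operatorname{codim}\mathrm{NL}(L)\ge d-5-t$. If $d\ge t+3$, then $\operatorname{codim}\mathrm{NL}(L)\ge d-2$.*
2. *Let $L=K_Y+dH+A$ with $A$ nef, and suppose that (c) holds or $d\ge 2t+13$. Then $\operatorname{codim}\mathrm{NL}(L)\ge d-5$.*

Corollary B implies all eight cases of Theorem LM, without the cubic conditions on $d$ (§3). The bounds $m-2$, $d-2$ and $d-5$ are attained (§4).

The main novelty is the proof. The argument of [LM] uses:

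- the description of the variation of Hodge structure by residues;
- the Ein–Lazarsfeld theorem on Koszul cohomology of incomplete linear systems;
- extensions to regular sheaves of Green's hyperplane restriction theorem and of the Macaulay–Gotzmann inequality;
- a second projective embedding, supplied by adjunction theory;
- estimates on Macaulay's binomial expansions.

None of these is needed here. The growth of the bound with $m$ comes from Lemma 2, which is a few lines of linear algebra. The other lemmas identify the relevant cohomology class and show that certain products are nonzero.

### Standard tools

Besides Serre duality and Bertini's theorem, we use the following textbook results.

- **Mumford's lemma** [L, Theorem 1.8.5]. If $\mathcal F$ is regular, then $\mathcal F$ is globally generated, $\mathcal F(1)$ is regular, and $H^0(H)\otimes H^0(\mathcal F)\to H^0(\mathcal F(1))$ is onto.
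- **Kodaira and Kawamata–Viehweg vanishing** [L, §§4.2–4.3]. On a smooth projective variety, $H^i(K+B)=0$ for $i>0$ if $B$ is nef and big.
- **Griffiths vanishing** [L, §7.3], used only in §3. If $\mathcal E$ is a globally generated vector bundle and $B$ is an ample line bundle, then $H^i(K\otimes\mathcal E\otimes\det\mathcal E\otimes B)=0$ for $i>0$.
- **The Lefschetz theorems** [L, §3.1]. For a smooth ample surface $X\subset Y$, we have $\operatorname{Pic}^0Y\cong\operatorname{Pic}^0X$, and $H^2(Y,\mathbb Z)\to H^2(X,\mathbb Z)$ is injective with torsion-free cokernel. By the $(1,1)$-theorem, a line bundle on $X$ therefore extends to $Y$ whenever its class comes from $H^2(Y,\mathbb C)$.
- **Griffiths' infinitesimal criterion** [V2, §5.3]. Suppose an integral class $\gamma$ remains of type $(1,1)$ in a deformation of $X$ with Kodaira–Spencer class $\kappa\in H^1(T_X)$. Then $\kappa\cdot\gamma=0$ in $H^2(\mathcal O_X)$.

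## 2. Proof of Theorem A

Put $V=H^0(Y,H)$. By (b), $L$ is very ample. A smooth surface $X\in|L|$ has the conormal sequence

$$0\to L^{-1}|_X\to\Omega^1_Y|_X\to\Omega^1_X\to0. \tag{$*$}$$

For $j\ge0$, define

$$N_j=\ker\Big(H^2\big(X,L^{-1}(j)|_X\big)\to H^2\big(X,\Omega^1_Y(j)|_X\big)\Big).$$

Multiplication by an element of $V$ maps $N_j$ to $N_{j+1}$. For $\mu\in N_j$, set

$$\operatorname{Ann}(\mu)=\{v\in H^0(Y,L): v\mu=0\text{ in }H^2(X,\mathcal O_X(j))\},$$

and let $c(\mu)$ be the codimension of $\operatorname{Ann}(\mu)$ in $H^0(Y,L)$. Clearly $\operatorname{Ann}(\mu)\subset\operatorname{Ann}(\ell\mu)$ for all $\ell\in V$.

We begin with the classical infinitesimal reduction, which goes back to Carlson, Green, Griffiths and Harris [CGGH].

**Lemma 1.** *For every component $\Sigma$ of $\mathrm{NL}(L)$, there are $X\in\Sigma$ and $0\ne\mu\in N_0$ such that $\operatorname{codim}\Sigma\ge c(\mu)$.*

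*Proof.* Trivialize the integral cohomology of the surfaces over a small ball in the smooth locus of $\Sigma$. Each of these surfaces has an integral $(1,1)$-class that does not come from $H^2(Y,\mathbb C)$. There are countably many integral classes, and each is of type $(1,1)$ on a closed analytic subset. By Baire's theorem, one such class $\gamma$ is of type $(1,1)$ on the whole ball.

Take $X$ in the ball, and let $\mu\in N_0$ be the image of $\gamma\in H^1(\Omega^1_X)$ under the connecting map of $(*)$. If $\mu=0$, then $\gamma$ lifts to $H^1(\Omega_Y^1|_X)$. It then lifts further to $H^1(\Omega^1_Y)$, because

$$H^2(Y,\Omega^1_Y\otimes L^{-1})\cong H^1(Y,\Omega^2_Y\otimes L)^*=0.$$

This contradicts the choice of $\gamma$, so $\mu\neq0$.

Let $e\in H^1(X,T_X\otimes L^{-1})$ be the extension class of $(*)$. Up to sign, $\mu=e\cdot\gamma$, and the deformation of $X$ in the direction $v\in H^0(Y,L)$ has Kodaira–Spencer class $ve$. If this direction is tangent to $\Sigma$, then $v\mu=\pm(ve)\cdot\gamma=0$. Thus $\operatorname{Ann}(\mu)$ contains the preimage in $H^0(Y,L)$ of the tangent space to $\Sigma$ at $X$. ∎

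Fix this $X$. The next lemma is the key step.

**Lemma 2.** *Let $\mu\in N_j$ satisfy $0<c(\mu)<m$. Then every two-dimensional subspace $P\subset V$ contains an element $\ell\ne0$ with $c(\ell\mu)<c(\mu)$.*

*Proof.* Put $k=m-1$. By (b) and Mumford's lemma, $H^0(Y,L)$ is spanned by products $x_1\cdots x_k\,s$ with $x_i\in V$ and $s\in H^0(Y,L(-k))$. Choose such a product outside $\operatorname{Ann}(\mu)$.

Since $\dim\operatorname{Sym}^kP=m>c(\mu)$, there is a nonzero $f\in\operatorname{Sym}^kP$ with $fs\in\operatorname{Ann}(\mu)$. Being a binary form, $f$ factors as $\ell_1\cdots\ell_k$ with $0\ne\ell_i\in P$. Put

$$v_i=\ell_1\cdots\ell_i\,x_{i+1}\cdots x_k\,s\qquad(0\le i\le k).$$

Then $v_0\mu\ne0$ and $v_k\mu=0$, so for some $i$ we have $v_{i-1}\mu\ne0$ and $v_i\mu=0$. But

$$v_{i-1}(\ell_i\mu)=x_i(v_i\mu)=0.$$

Hence $v_{i-1}$ lies in $\operatorname{Ann}(\ell_i\mu)$ but not in $\operatorname{Ann}(\mu)$. ∎

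To iterate Lemma 2, we need to know that $c(\mu)>0$ and that $P$ can be chosen so that $\ell\mu\neq0$. In the next two proofs we use Serre duality to view $\mu\in N_j$ as a linear form on $H^0(X,G)$, where

$$G=K_X\otimes L(-j)|_X=(K_Y+2L-jH)|_X .$$

**Lemma 3.** *If $0\le j\le m-3$ and $0\neq\mu\in N_j$, then $c(\mu)>0$.*

*Proof.* Put $F=K_Y+L-jH$. It suffices to show that both maps

$$H^0(Y,L)\otimes H^0(Y,F)\to H^0(Y,L+F)\to H^0(X,G)$$

are onto. Indeed, then $\mu(vw)\neq0$ for some $v\in H^0(L)$ and $w\in H^0(F)$, and so $v\mu\ne0$.

By (a), both $L$ and $F$ have the form $K_Y+3H+(\text{nef})$. In particular $H^1(Y,F)=0$, so the second map is onto.

For the first map we use the method of Bertram, Ein and Lazarsfeld [BEL]. Let $\pi:W\to Y\times Y$ be the blow-up of the diagonal, with exceptional divisor $E$. In the embedding of $Y$ by $H$, sending two points to the line through them defines a morphism from $W$ to a Grassmannian. The Plücker bundle pulls back to $D=\pi^*(H\boxtimes H)-E$.

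Since $Y$ is not a linear space, a general secant line meets $Y$ in a finite set. The morphism is therefore generically finite, and $D$ is nef and big. As $K_W=\pi^*K_{Y\times Y}+2E$, we have

$$\pi^*(L\boxtimes F)-E=K_W+3D+(\text{nef}).$$

By Kawamata–Viehweg vanishing, this bundle has $H^1=0$. So restriction of sections of $\pi^*(L\boxtimes F)$ from $W$ to $E$ is onto, and this restriction is the first map. ∎

The idea of using the global generation of $\Omega^2_Y(3)$ in the next proof comes from [LM].

**Lemma 4.** *If $0\le j\le m-4$ and $0\ne\mu\in N_j$, then $U=\{\ell\in V:\ell\mu=0\}$ has codimension at least $2$ in $V$.*

*Proof.* Suppose not. Since $H$ is very ample, the base scheme $Z$ of $U$ on $X$ is then empty or a single reduced point. Note that $L(-j-3)$ is ample by (a) and globally generated by (b).

We first show that $\mu$ vanishes on $H^0(I_Z\otimes G)$. Consider the Koszul complex

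$$\textstyle\bigwedge^3U\otimes G(-3)\xrightarrow{d_3}\bigwedge^2U\otimes G(-2)\xrightarrow{d_2}U\otimes G(-1)\xrightarrow{d_1}I_Z\otimes G .$$

The map $d_1$ is onto, and the sheaves $\ker d_i/\operatorname{im}d_{i+1}$ for $i=1,2$ are supported on $Z$, so they have no higher cohomology. Kodaira vanishing on the surface $X$ gives $H^2(G(-3))=0$ and $H^1(G(-2))=0$. The first vanishing yields $H^2(\operatorname{im}d_3)=0$, hence $H^2(\ker d_2)=0$. The second then yields $H^1(\operatorname{im}d_2)=0$, hence $H^1(\ker d_1)=0$. Therefore

$$H^0(I_Z\otimes G)=U\cdot H^0(G(-1)),$$

and $\mu$ vanishes on this space by the definition of $U$.

Next, dualizing $(*)$ and using $T_Y\otimes K_Y\cong\Omega^2_Y$ gives a surjection

$$\big(\Omega^2_Y(3)\otimes L(-j-3)\big)|_X\;\cong\;T_Y|_X\otimes K_X(-j)\longrightarrow G .$$

By Serre duality, the condition $\mu\in N_j$ says that $\mu$ vanishes on the image of the induced map on global sections. The source is globally generated. Indeed, if $\mathbb P$ is the ambient projective space, then $\Omega_Y^2(3)$ is a quotient of $\Omega^2_{\mathbb P}(3)$, which is a quotient of $\bigwedge^3V\otimes\mathcal O_{\mathbb P}$.

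So $\mu$ kills a section of $G$ that has no zero on $Z$. This section and $H^0(I_Z\otimes G)$ together span $H^0(G)$. Hence $\mu=0$, a contradiction. ∎

**Proof of Theorem A.** We show by descending induction on $j$ that

$$c(\mu)\ge m-2-j\qquad\text{whenever }0\le j\le m-3\text{ and }0\ne\mu\in N_j .$$

Lemma 3 gives $c(\mu)>0$ throughout this range, which settles the case $j=m-3$.

Let $j\le m-4$. We may assume $c(\mu)<m$. By Lemma 4, there is a two-dimensional subspace $P\subset V$ in which no nonzero element kills $\mu$. By Lemma 2, some nonzero $\ell\in P$ satisfies $c(\ell\mu)<c(\mu)$. Since $0\neq\ell\mu\in N_{j+1}$, induction gives

$$c(\mu)\ge c(\ell\mu)+1\ge m-2-j.$$

The case $j=0$, together with Lemma 1, proves the theorem. ∎

## 3. Deduction of Corollary B and Theorem LM

We need the well-known fact that $K_Y+3H$ is globally generated, and hence nef [E]. Here is the proof. Through any point of $Y$, choose a smooth hyperplane section $S$ of $Y$ and a smooth hyperplane section $C$ of $S$. Since $H^3\ge2$, the bundle $(K_Y+3H)|_C=K_C+H|_C$ has degree at least $2g(C)$, so it is globally generated. Its sections lift to $Y$, because $H^1(S,K_S+H|_S)=H^1(Y,K_Y+2H)=0$.

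**Proof of Corollary B(2).** We first check, as in [LM], that $d\ge2t+13$ implies (c). The bundle $\mathcal E=\Omega^2_Y(3)$ is globally generated and has determinant $2K_Y+9H$. Thus $\Omega^2_Y\otimes L=K_Y\otimes\mathcal E\otimes\det\mathcal E\otimes B$, where

$$B=L-3K_Y-12H=A+2(tH-K_Y)+(d-2t-12)H .$$

This is ample, so Griffiths vanishing gives (c).

The bound is vacuous for $d\le5$. For $d\ge6$, put $m=d-3$. The bundles

$$L-mH=(K_Y+3H)+A\qquad\text{and}\qquad L-K_Y-3H=mH+A$$

are nef, and $L-(m-1)H=K_Y+4H+A$ is regular by Kodaira vanishing. Theorem A gives the bound $m-2=d-5$. ∎

**Proof of Corollary B(1).** The bundle $L-dH$ is regular, hence nef. So

$$L=K_Y+(d-t)H+A,\qquad\text{where }A=(L-dH)+(tH-K_Y)\text{ is nef}.$$

The condition $d\ge3t+13$ is the same as $d-t\ge2t+13$. By the preceding proof, (c) holds under either hypothesis, and $\operatorname{codim}\mathrm{NL}(L)\ge d-t-5$.

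If $d\ge t+3$, then $L-K_Y-3H$ is nef. For $d\ge3$, Theorem A then applies with $m=d$ and gives the bound $d-2$. For $d\le2$ that bound is vacuous. ∎

**Proof of Theorem LM.** Every bound in part (2) is at most $d-5$, so part (2) follows from Corollary B(2).

For part (1), Corollary B(1) gives the bound

$$d-5-t=d-5+\alpha-\beta.$$

This equals $d-6+\alpha$ if $\beta=1$, and exceeds $d-5+\alpha-2\beta$ if $\beta\ge2$. For a scroll, $K_Y+\alpha H$ restricts to $\mathcal O_{\mathbb P^2}(\alpha-3)$ on a fibre, so $\alpha\ge4$. Our bound is then at least $d-1-\beta$. This exceeds $d-3$ if $\beta=1$, and exceeds $d-2-2\beta$ if $\beta\ge2$. ∎

## 4. Two complements

**Sharpness.** Take $Y=\mathbb P^1\times\mathbb P^2$, $H=\mathcal O(1,1)$ and $L=\mathcal O(n+2,n)$ with $n\ge7$. Here $t=-2$, and $L$ is $(-n)$-regular by the Künneth formula. Also $L=K_Y+(n+3)H+\mathcal O(1,0)$, and (c) holds since $n\ge3t+13$. Theorem A with $m=n$ and both parts of Corollary B give the bound $n-2$.

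Let $C$ be a line in a fibre $\mathbb P^2$. Since $I_C\otimes L$ is globally generated, a general $X\in|L|$ containing $C$ is smooth. Away from $C$ this is Bertini's theorem. Along $C$ it holds because a general member of a generating space of sections of the rank two bundle $N^*_{C/Y}\otimes L$ has no zero.

The bundle $\mathcal O_X(C)$ does not extend to $Y$. If it were $\mathcal O(p,q)|_X$, intersecting with $\mathcal O(1,0)$ would give $q=0$, and intersecting with $\mathcal O(0,1)$ would then give $pn=1$.

These lines form a three-dimensional family, and each imposes $n+1$ conditions on $|L|$. None of them moves on a smooth $X$, since $C^2=1-n<0$. So the smooth surfaces containing such a line form a subvariety of $\mathrm{NL}(L)$ of codimension exactly $n-2$.

**Projective space.** In §2, only Lemma 3 uses the assumption $(Y,H)\ne(\mathbb P^3,\mathcal O(1))$. For $L=\mathcal O_{\mathbb P^3}(m)$ with $m\geq4$, conditions (a)–(c) hold. Lemma 3 remains true for $j\le m-4$, because $F=\mathcal O(m-4-j)$ and multiplication of forms of nonnegative degrees is surjective. Starting the induction at $j=m-4$ gives Green's bound $m-3$.
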